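# Counting the stationary points of a bistable ring: a short proof by positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berglund, Fernandez and Gentz determined the number, Morse indices and energies of the stationary points of a ring of $N$ bistable particles with coupling of order $N^2$. We give a shorter, self-contained proof. It covers every winding number and is uniform up to the bifurcation values. The count depends on an exponentially small coefficient, which we show is nonzero because its main part is a sum of terms of one sign. Existence and indices then follow from the topology of projective space.

## 1. Introduction

For $x\in\mathbb R^{\mathbb Z/N\mathbb Z}$ let
$$V(x)=\sum_n\Big(\frac{x_n^4}4-\frac{x_n^2}2\Big)+\frac\gamma4\sum_n(x_{n+1}-x_n)^2,\qquad \gamma_m=\frac1{1-\cos(2\pi m/N)}.$$
Let $\Gamma_0$ be the group generated by the cyclic shift and $x\mapsto-x$. Adding the reflection $n\mapsto-n$ gives the symmetry group $\Gamma$. Put $I^\pm=\pm(1,\dots,1)$.

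We use the following classical facts about elliptic functions [8]. Let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $\kappa$, and let $q\in[0,1)$ be the nome. Then $\kappa^2=16q+\cdots$ is analytic in $q$ with positive derivative, and
$$\mu_0(q):=(2\mathbf K/\pi)^2(1+\kappa^2)=\vartheta_2^4+\vartheta_3^4=1+24q+\cdots$$
has nonnegative Taylor coefficients and tends to infinity as $q\to1$. The function
$$X_q(\theta)=\sqrt{\frac{2\kappa^2}{1+\kappa^2}}\,\operatorname{sn}\Big(\frac{2\mathbf K\theta}\pi,\kappa\Big)=\sqrt{\frac{32}{\mu_0}}\sum_{k>0\text{ odd}}\frac{q^{k/2}}{1-q^k}\sin k\theta\tag{1}$$
solves $X''=\mu_0(X^3-X)$.

**Theorem.** *For every $M\ge1$ there is $N_M$ such that the following holds whenever $N\ge N_M$ and $\gamma_{M+1}<\gamma<\gamma_M$.*

*(a) All critical points of $V$ are nondegenerate. They are $I^\pm$ (index $0$), the origin (index $2M+1$), and, for each $m=1,\dots,M$, two $\Gamma$-orbits, of indices $2m-1$ and $2m$. Each of these is a single $\Gamma_0$-orbit with $2N/\gcd(N,2m)$ points. In particular, the number of critical points is*
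$$3+\sum_{m=1}^M\frac{4N}{\gcd(N,2m)}.$$

*(b) Define $q_m$ by $\mu_0(q_m)=\gamma_m/\gamma$, and let $\kappa$ be its modulus. Every point $x$ of the two orbits labelled $m$ satisfies, for some $\theta$,*
$$x_n=X_{q_m}(\theta+2\pi mn/N)+O(\kappa/N^2),\tag{2}$$
$$\frac{V(x)-V(I^\pm)}N=\frac14-\frac1{3(1+\kappa^2)}\Big[\frac{2+\kappa^2}{1+\kappa^2}-2\frac{\mathbf E}{\mathbf K}\Big]+O(\kappa^4/N^2).\tag{3}$$
*The implied constants depend only on $M$.*

### Previous work

This contains the two main theorems of Berglund, Fernandez and Gentz [2, §2.4], which extend their local analysis near $\gamma_1$ in [1]. For $m=1$ their error term in (3) is $O(\kappa^2/N)$.

For $m\ge2$ they state a "similar relation", with $\kappa$ defined from $m^2\gamma/\gamma_1$ instead of $\gamma/\gamma_m$. These ratios differ by $O(N^{-2})$. So wherever their modulus is defined, (3) holds for it with error $O(\kappa^2N^{-2}+N^{-4})$. An additive term is unavoidable there: at $m^2\gamma=\gamma_1$ their modulus vanishes but the saddles do not.

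The transition times in [2] are deduced from these theorems by Freidlin–Wentzell theory, and that deduction is unchanged. We do not revisit the separate remark in [2] on the reflection types of the two orbits.

The only earlier proof I know is that of [2]. It uses elliptic action–angle variables, a generating function, a fixed-point problem with multi-index Fourier expansions, and a residue calculation for the leading term of the exponentially small coefficient. The indices come from the MacKay–Meiss formula and the centre-manifold analysis of [1].

### What is new

The contribution is the proof, together with the sharper error terms. It rests on two observations.

1. **An upper bound suffices.** If each winding number has at most two orbits, counted with multiplicity, then topology forces equality and determines all indices (§2). No bifurcation analysis or stability computation is needed.
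2. **The upper bound follows from positivity.** We solve the equation with its Fourier series cut off just before the first resonance. The solution has positive coefficients (§3). Restoring the discarded modes leaves one scalar equation $F=0$ (§§4–5). The main part of the first harmonic of $F$ is a sum without cancellation, so any one term bounds it below. We never need its value.

Viewing critical points as orbits of a planar map is taken from [2]. Working at logarithmic distance from the complex poles is Lazutkin's idea; see [3]. One-sided series with coefficients of one sign occur for the semi-standard map of Greene and Percival [4], and a related sign argument is used for the Hénon map in [5]. The recent paper [6] treats separatrices of generalized standard maps, assuming a nonzero Stokes constant. No result of [1]–[6] is used below.

## 2. Reduction to an upper bound

Put $\varepsilon^2=2/\gamma$. Critical points are the $N$-periodic solutions of
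$$x_{n+1}-2x_n+x_{n-1}=\varepsilon^2(x_n^3-x_n).\tag{4}$$

It suffices to show that every sequence of pairs $(N,\gamma)$ with $\gamma_{M+1}<\gamma<\gamma_M$ and $N\to\infty$ has a subsequence along which the theorem holds. We work along such a sequence, pass to subsequences freely, and take $N$ large. The letters $c,C$ denote positive constants independent of $N$. We may assume $N\varepsilon\to2\pi\ell$, where $M\le\ell\le M+1$.

**The continuum limit.** The closed orbits of $\ddot X=X^3-X$ are the curves $\mathcal C_q$ traced by $(X_q,\mu_0^{-1/2}X_q')$, with $\mathcal C_0$ the origin. Their period is $2\pi\sqrt{\mu_0}$. Their energy $\kappa^2/(1+\kappa^2)^2$ has positive $q$-derivative. So does the enclosed area, whose derivative with respect to energy is the period. The map
$$\sqrt q\,e^{i\theta}\longmapsto\big(X_q(\theta),\ \mu_0^{-1/2}X_q'(\theta)\big)\tag{5}$$
is a diffeomorphism from the unit disc onto the union of these curves. At the origin this follows from the series (1).

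Let $x$ be a nonconstant solution of (4). The maximum principle gives $|x_n|\le1$. Also $x$ takes both signs: otherwise $\sum(x_n^3-x_n)=0$ would force the right side of (4) to vanish identically.

By Arzelà–Ascoli, any sequence of such solutions has a subsequence converging, together with its difference quotients, to a $2\pi\ell$-periodic solution $X$ of $\ddot X=X^3-X$ that has a zero. If $X\not\equiv0$, it runs $m$ times around $\mathcal C_{q_*}$, where
$$\mu_0(q_*)=\ell^2/m^2.\tag{6}$$
If $X\equiv0$, apply the same argument to $x/\max|x_n|$. This gives a nonzero $2\pi\ell$-periodic solution of $\ddot X=-X$. Thus $\ell$ is an integer, and (6) holds with $m=\ell$ and $q_*=0$.

Hence every nonconstant critical point has a *type* $m\le\ell$: all the points $(x_n,(x_n-x_{n-1})/\varepsilon)$ lie within $o(1)$ of $\mathcal C_{q_*}$, uniformly in $x$.

**Proposition 1.** *Critical points of type $m$ exist only if $m\le M$. They form at most two $\Gamma_0$-orbits, each with $2N/\gcd(N,2m)$ points. If there are two, both are nondegenerate. Every such point satisfies (2) and*
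$$\#\{n:x_n=0\}+\#\{n:x_nx_{n+1}<0\}=2m.\tag{7}$$

**Proof of the theorem from Proposition 1.** We use two textbook results [7]. Let $f<0$ be a smooth function on a manifold homotopy equivalent to $\mathbb{RP}^d$. Suppose that $f$ has finitely many critical points and that $\{f\le-c\}$ is compact for every $c>0$. Then $f$ has at least $d+1$ distinct critical values (Lusternik–Schnirelmann). If its critical points are nondegenerate, each index $0,\dots,d$ occurs (Morse inequalities mod $2$).

Write $V(x)=\frac12\langle x,Ax\rangle+\frac14\|x\|_4^4$. The eigenvalues of $A$ are $\gamma(1-\cos(2\pi k/N))-1$. Exactly $2M+1$ are negative and none is zero, which settles the origin.

Consider $f([x])=\langle x,Ax\rangle/\|x\|_4^2$ on the subset $\{f<0\}$ of $\mathbb{RP}^{N-1}$. Shrinking the positive spectral component of $x$ retracts this set onto $\mathbb{RP}^{2M}$. On each corresponding ray, $V$ has one nonzero critical point, a nondegenerate minimum with value $-f^2/4$. So critical points of $f$ correspond to pairs $\pm x$ of nonzero critical points of $V$, with the same index and nullity.

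Thus $V$ has at least $2M+1$ negative critical values. By Proposition 1 it has at most $2M+1$ nonzero critical $\Gamma_0$-orbits, including $\{I^\pm\}$. Therefore each type $m\le M$ has exactly two orbits, and both are nondegenerate. Different orbits have different values of $V$, so each is also invariant under reflection. The points $I^\pm$ are nondegenerate minima. By the Morse inequalities, each index $0,\dots,2M$ belongs to exactly one orbit.

A point of type $m$ has index at most $2m$. Indeed, its Hessian $A+3\operatorname{diag}(x_n^2)$ dominates $A'=A+\operatorname{diag}(x_n^2)$. Since $A'x=0$, vectors of the form $v_n=x_nz_n$ satisfy
$$\langle v,A'v\rangle=\frac\gamma2\sum_nx_nx_{n+1}(z_{n+1}-z_n)^2 .$$
By (7), imposing $z_{n+1}=z_n$ whenever $x_nx_{n+1}<0$ gives a subspace of codimension at most $2m$ on which the Hessian is nonnegative. Induction on $m$ now shows that the two orbits of type $m$ have indices $2m-1$ and $2m$.

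Finally, $V(x)=-\frac14\sum x_n^4$ at a critical point. So (3) follows from (2), the trapezoidal rule, and the classical integral
$$3\kappa^4\int_0^{\mathbf K}\operatorname{sn}^4=(2+\kappa^2)\mathbf K-2(1+\kappa^2)\mathbf E.\qquad\blacksquare$$

It remains to prove Proposition 1. Fix $m$ and $q_*$ as in (6), and put
$$P=\frac Nm,\quad\omega_0=\frac{2\pi}P,\quad j=\frac{2m}{\gcd(N,2m)},\quad Q=jP,\quad\delta=\frac1{8j^2},\quad K=(1-\delta)P.$$
We may assume that $j$ is constant. The numbers $e^{i\omega_0}$ and $-1$ generate the group of $Q$-th roots of unity. The first resonance is at frequency $P$, and $K$ will be the cutoff.

## 3. A truncated wave with positive coefficients

Write $f_k$ for the coefficient of $w^k$ in a Laurent series $f$. Call $f$ *symmetric* if it contains only odd powers and $f_{-k}=-q^kf_k$ for $k>0$. A product of three symmetric series is symmetric. In this section, indices of symmetric series are odd.

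Let $s$ be the symmetric series with $s_k=1/(1-q^k)$ for $k>0$. By (1), $X_q(\theta)=-i\sqrt{8/\mu_0}\,s(\sqrt q\,e^{i\theta})$, and so
$$(k^2-\mu_0)s_k=8(s^3)_k .$$
For the lattice with frequency $\omega=\omega_0(1+y)$, the factor $k^2$ is replaced by $\Lambda_k=4\omega^{-2}\sin^2(k\omega/2)$.

**Lemma 2.** *For $(q,y)$ in a fixed complex neighbourhood of $(q_*,0)$, there are a number $\mu$ and a symmetric $U=\sum_{|k|\le K}U_kw^k$ such that*
$$(\Lambda_k-\mu)U_k=8(U^3)_k\qquad(|k|\le K).\tag{8}$$
*They are holomorphic in $(q,y)$, real for real $(q,y)$, and satisfy:*

*(i) $|\mu-\mu_0|\le C/N^2$, and $|U_k-s_k|\le Ck^2/N^2$ for $k>0$.*

*(ii) If $q\ge0$ and $y=0$, then $U_k\ge c$ for $0<k\le K$, and $(U^3)_k\ge cN^2$ for $K<k\le2K$.*

**Proof.** *The equation.* Let $\chi_k=k^2/\Lambda_k$ for $0<k\le K$, and $\chi_k=0$ for $k>K$. If $|y|\le\delta/2$, then $|K\omega|\le2\pi-c$, so
$$|\chi_k-1|\le C\min(1,k^2/N^2).$$
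Write $U=s+v$ with $v_1=0$, and $\mu=\mu_0+\nu$. The unknown is $z=(\nu,v_3,v_5,\dots)$. With $\mathcal L=\mu_0v+\nu s+24s^2v$, the equations for all $k>0$ become
$$(Lz)_k:=v_k-\frac{\mathcal L_k}{k^2}=(\chi_k-1)\Big(s_k+\frac{\mathcal L_k}{k^2}\Big)+\frac{\chi_k}{k^2}(\nu v+24sv^2+8v^3)_k.\tag{9}$$

Use the norm $\|z\|=\sup_k|z_k|/W_k$, where $W_k=\cosh(\tau k)-1$ and $\tau=D/N$. The large constant $D$ is chosen below. Until then, constants do not depend on it. For $0<l\le k$ and $n\ge0$,
$$W_l\le\min\big(l^2/k^2,\ e^{-\tau(k-l)}\big)W_k,\qquad W_kW_l\le W_{k+l},\qquad W_{k+n}\le(1+n)^2e^{\tau n}W_k .$$

Consider the $k$-th coefficient of a triple product. There are $O(k+n)$ index triples whose negative entries sum to $-n<0$. Each carries the factor $q^n$, and the absolute values of its entries sum to $k+2n$. For products containing $v$, all these triples together therefore contribute $O(kW_k)$ times the appropriate power of $\|z\|$. There are $O(k^2)$ positive triples. Since $\sum_{l>0}|s_l-1|\le C$, we obtain
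$$\mathcal L_k=12\sum_{0<l<k}(k-l)v_l+O(kW_k\|z\|).\tag{10}$$
Moreover, the last term of (9) is a sum of bounded bilinear and trilinear maps.

*The operator $L$ has a uniformly bounded inverse.* We have
$$\sum_{0<l<k}(k-l)l^2=\frac{(k^2-1)(k^2-3)}{24}.$$
So by (10), $L$ is the identity, minus an operator of norm at most $1/2$, minus an operator whose $k$-th row has norm $O(1/k)$. The last is compact, so $L$ is Fredholm of index zero. It is enough to exclude sequences with $\|z\|=1$, $\|Lz\|\to0$, $\tau\to0$ and $q\to q_*$.

In such a sequence $|z_k|/W_k\le\frac12+C/k+o(1)$, so the norm is attained at bounded $k$. A subsequence of $z/W_1$ then converges coordinatewise to a nonzero solution of $Lz=0$ at $q=q_*$, with $|z_k|\le k^2$.

If $q_*=0$, this system is triangular and gives $z=0$. If $q_*>0$, put $w=\sqrt q\,e^{i\theta}$. Then $v$ is an odd periodic function of $\theta$ with
$$v''+\mu_0v+24s^2v+\nu s=0 .$$
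The solutions $(v,\nu)$ with $v$ odd form a two-dimensional space, spanned by $(\partial_qs,\mu_0')$ and $(s+\theta\,\partial_\theta s,2\mu_0)$. Here $\partial_q$ is taken at fixed $\theta$. The second solution is not periodic. The first is periodic and violates $v_1=0$, because $\partial_q(\sqrt q/(1-q))>0$. Again $z=0$, a contradiction.

*Existence.* By (10), $|\mathcal L_k|\le C(\tau^{-2}+k)W_k\|z\|$. Also $k^2/N^2\le2D^{-2}W_k$. Hence on the ball $\|z\|\le1/D$, for large $N$, the right side of (9) has norm $O(D^{-2})$ and Lipschitz constant $O(D^{-1})$. Fix $D$ large. The contraction principle gives a solution, holomorphic and real as stated. It satisfies (i) because $W_k\le Ck^2/N^2$ for $k\le K$.

*Positivity.* By (i), $U_k\ge1/2$ for $0<k\le c_0N$, with some $c_0>0$. All $U_k$ are bounded, so triples with a negative entry contribute only $O(k)$ to $(U^3)_k$.

Suppose $U_l\ge c$ for $0<l\le k_1$, where $k_1\ge c_0N$. Let $k_1<k\le2k_1$, and assume inductively that $U_l\ge0$ for $0<l<k$. A fixed proportion of the positive triples have all entries at most $k/2$. Thus $(U^3)_k\ge c'k^2$, with $c'$ depending only on $c$. If $k\le K$, then $0<\Lambda_k-\mu\le k^2$, and (8) gives $U_k\ge8c'$. If $k>K$, then $U_k=0$. A bounded number of such doublings proves (ii). ∎

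## 4. The recurrence as a rotation and a small kick

Define $q=q(y)$ by $\omega^2\mu(q,y)=\varepsilon^2$. After division by $\omega_0^2$, this equation converges to $(1+y)^2\mu_0(q)=\ell^2/m^2$, and $\mu_0'(q_*)\ge24$. So on a fixed disc $|y|<2y_1$ it has a holomorphic solution, real for real $y$. This solution converges to a biholomorphism onto a neighbourhood of $q_*$. Put $q_\circ=q(0)$.

Use coordinates $p=(t,y)$, with $w=e^{i\omega_0t}$. Define
$$u=-i\sqrt{8/\mu}\;U(w),\qquad R=\varepsilon^2\sum_{|k|>K}(u^3)_kw^k,\qquad\rho(t,y)=(t+1+y,\,y).$$
Then (8) reads
$$u\circ\rho-2u+u\circ\rho^{-1}=\varepsilon^2(u^3-u)-R.\tag{11}$$
For $k>0$, the coefficients of $w^k$ in $u$, $u\circ\rho$ and $R$ are bounded holomorphic functions of $y$. The coefficients of $w^{-k}$ are $q^k$ times such functions.

Let $\{f,g\}=f_tg_y-f_yg_t$ and $J=\{u,u\circ\rho\}$. The map $\rho$ preserves this bracket, so (11) gives
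$$J-J\circ\rho^{-1}=-\{u,R\}.\tag{12}$$
Integration by parts in $t$ shows that the constant coefficient of $J$ is
$$J_0=\partial_y\,(u_t\cdot u\circ\rho)_0=\partial_y\Big[\frac{16\,\omega_0}\mu\sum_{k>0}k\sin(k\omega)\,q^kU_k^2\Big].$$
By (1), the expression in brackets, divided by $\omega_0\varepsilon$, tends to $1/2\pi$ times the area inside $\mathcal C_q$. Hence $|J_0(y)|\asymp N^{-2}$, after decreasing $y_1$ if necessary.

Define the *kick* $S(p)=p+(a(p),b(p))$ as the value at time $1$ of the solution of
$$\dot z=\frac{R(p)}{J(z)}\,\big(-u_y(z),\,u_t(z)\big),\qquad z(0)=p.\tag{13}$$
Along this path $u$ is constant and $u\circ\rho$ changes by $R(p)$. With $\Psi=(u\circ\rho^{-1},u)$, equations (4) and (11) therefore give
$$(x_{n-1},x_n)=\Psi(p)\quad\Longrightarrow\quad(x_n,x_{n+1})=\Psi(\rho S(p)).\tag{14}$$
Both $a$ and $b$ are even in $w$.

We will approximate $b$ by a polynomial. Put $H=P/(5j)$ and, with all coefficients taken at $y=0$,
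$$g(w)=\frac1{J_0}\Big(\sum_{K<l\le K+H}R_lw^l\Big)\Big(\sum_{0<l\le H}il\omega_0u_lw^l\Big).\tag{15}$$

Define $r<1$ by $r^K=N^{-5-\delta}$, so that $r\to1$. Fix $\lambda$ with $q_*^{1/10}<\lambda<1$. Call $(\alpha,y_0)$ *admissible* if $\sigma=|e^{i\omega_0\alpha}|$ satisfies
$$\sigma\le r,\qquad|y_0|\le y_1,\qquad|q(y_0)|\le\lambda\sigma^{9/8}.$$
Put $\eta=N^{-\delta}(\sigma/r)^{K/8}$, and write $f\lesssim h$ for $|f|\le C\sigma^{-C}h$. Powers of $\sigma$ are harmless: for each fixed $C$ and large $N$, we have $\sigma^{-C}\eta\le2N^{-\delta}$. This makes the argument uniform at small amplitude.

**Lemma 3.** *Let $(\alpha,y_0)$ be admissible, and let $B_n=\{|t-\alpha-n|\le1,\ |y-y_0|\le\sigma^2/N\}$. Then $S$ is defined and holomorphic near each $B_n$, and*
$$\sum_{n=1}^N\sup_{B_n}(|a|+|b|)\lesssim\eta/N.\tag{16}$$
*If $y_0=0$ and $\sigma=r$, then also*
$$\sum_{n=1}^N\sup_{B_n}|b-g|\le CN^{-1-1/j}.\tag{17}$$

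**Proof.** *Square sums.* Let $B_n'=\{|t-\alpha-n|\le2,\ |y-y_0|\le c\sigma^2\}$. Choose $c$ so small that $|q(y)|/\sigma\le\lambda'\sigma^{1/8}$ on the doubled boxes, for a fixed $\lambda'<1$.

Let $[f]_n$ be the maximum modulus on $B_n'$ of $f$ and its derivatives of order at most two. If $f$ is a Laurent polynomial of degree $O(N)$, then
$$\sum_{n=1}^N[f]_n^2\lesssim N\sup_{|y-y_0|\le2c\sigma^2}\ \sum_k|f_k(y)|^2\sigma^{2k}.\tag{18}$$
To see this, use Cauchy's estimates to bound $[f]_n^2$ by the integral of $|f|^2$ over the doubled box. The boxes have bounded overlap, so Parseval's identity applies to the sum.

Since $\sigma^K\le N^{-5}\eta$ and $\lambda'^K$ is exponentially small, (18) gives
$$\|[u]\|_2\lesssim N,\qquad\|[R]\|_2\lesssim N^{-4}\eta,\qquad\sum_n[u]_n[R]_n\lesssim N^{-3}\eta.\tag{19}$$

*The Jacobian is almost constant.* Averaging over $t\in\alpha+[0,N]$ in (19) gives $\{u,R\}_k\,\sigma^k\lesssim N^{-4}\eta$. For $0<|k|\le K$ we have $|1-e^{-ik\omega}|\ge c|k|/N$, so (12) yields
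$$J_k\sigma^k\lesssim N^{-3}\eta/|k|.$$
For $K<k\le2K$, the definition of $J$ gives $|J_k|\le CN$ and $|J_{-k}|\le CN^2|q|^{k-1}$. There are no other frequencies. Summing, we get $J-J_0\lesssim N^{-3}\eta\log N$. Hence $J=J_0(y)(1+O(1/N))$ on every $B_n'$.

*The kick.* On $B_n'$ the speed in (13) is at most $e_n=CN^2[R]_n[u]_n$. By (19),
$$\sum_ne_n\lesssim\eta/N,$$
which is $o(\sigma^2/N)$. Paths starting near $B_n$ therefore stay in $B_n'$, and (16) follows.

Now let $y_0=0$ and $\sigma=r$. The path starting at $(t,y)\in B_n$ stays within $O(1/N)$ of $(t,0)$. Thus
$$b(t,y)=\frac{R(t,0)\,u_t(t,0)}{J_0(0)}+O(e_n/N).$$
Apply (18) to the parts of $R$ and $u_t$ omitted in (15). Their norms $\|[\,\cdot\,]\|_2$ are $O(Nr^{K+H})$ and $O(Nr^H+1)$ respectively. The term $1$ accounts for the negative frequencies of $u_t$, whose coefficients are $O(k|q|^k/N)$. By Cauchy–Schwarz, the left side of (17) is at most
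$$CN^4r^K(r^H+1/N).$$
Since $r^K\le N^{-5}$ and $r^H\le N^{-1/j}$, this proves (17). ∎

## 5. One scalar equation

In this section we assume $q_\circ>0$ and write $w=e^{i\omega_0\alpha}$. On the annulus $q_\circ^{4/5}\le\sigma=|w|\le r$, the point $(\alpha,0)$ is admissible, because $q_\circ\le q_\circ^{1/10}\sigma^{9/8}$.

We look for $N$-periodic sequences $\xi_n,y_n$ and a number $F$ such that $p_n=(\alpha+n+\xi_n,\,y_n)$ satisfies
$$\xi_{n+1}-\xi_n-y_{n+1}=a(p_n),\qquad y_{n+1}-y_n+F=b(p_n),\qquad\sum_n\xi_n=0.\tag{20}$$
When $F=0$, this says that $p_{n+1}=\rho S(p_n)$.

For prescribed right sides $a_n,b_n$, two summations solve (20) uniquely. Here $F$ is the mean of $b_n$, and $y_n$ has the same mean as $-a_n$. The solution satisfies
$$\|(\xi,y,F)\|:=\max\big(\|\xi\|_\infty,\ N\|y\|_\infty,\ N^2|F|\big)\le C\big(\|a\|_1+N\|b\|_1\big).$$
Thus (20) is a fixed-point equation for a holomorphic map $\Phi$ on the ball of radius $\sigma^2$. By (16), its values are $o(\sigma^2)$. By Cauchy's estimate, $\Phi$ is a contraction on the ball of radius $\sigma^2/2$. It has a unique fixed point there, holomorphic in $w$.

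By uniqueness, $F(w)$ is invariant under $w\mapsto e^{i\omega_0}w$, which relabels the sites, and under $w\mapsto-w$. So $F$ is a Laurent series in $w^Q$, and $|F|\le1$ on the annulus.

**Lemma 4.** *The coefficient of $w^Q$ satisfies $|F_Q|\ge cN^{5j-2}$. In particular, $|F_Q|\ge1$.*

**Proof.** Replace $(a,b)$ by $(0,g)$ in (20). On $|w|=r$, this changes $\Phi$ by $O(N^{-1/j})$, by Lemma 3. The new map is holomorphic in $w$ on the whole disc $|w|\le r$. By the maximum principle it is uniformly small there, so it is again a contraction.

Its fixed point $(\xi^0,y^0,F^0)$ is holomorphic in the disc and vanishes at $w=0$. On $|w|=r$ we have $|F-F^0|\le CN^{-2-1/j}$. Since
$$r^{-Q}=N^{j(5+\delta)/(1-\delta)}\le N^{5j+7/(8j)},$$
Cauchy's estimate gives
$$|F_Q-F_Q^0|\le CN^{5j-2-1/(8j)}.\tag{21}$$

Put $h=i\omega_0\xi^0_0$ and $G=-i\omega_0g$. By uniqueness, $h$ is even and $i\omega_0\xi_n^0(w)=h(e^{in\omega_0}w)$. Eliminating $y^0$ and comparing coefficients gives
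$$4\sin^2(k\omega_0/2)\,h_k=\big(G(we^h)\big)_k\quad(0<k<Q,\ k\text{ even}),\qquad-i\omega_0F_Q^0=\big(G(we^h)\big)_Q.\tag{22}$$
These sines are nonzero, because $Q$ is the least positive even integer in $P\mathbb Z$. By induction, $-i\omega_0F^0_Q$ is a polynomial in the $G_k$ with nonnegative coefficients. In each monomial $G_{k_1}\cdots G_{k_d}$, the indices sum to $Q=jP$.

The frequencies of $G$ lie between $(1-\delta)P$ and $(1+\frac2{5j})P$. Since
$$(j-1)\Big(1+\frac2{5j}\Big)<j<(j+1)(1-\delta),$$
every monomial has degree exactly $j$. By (15) and Lemma 2(ii), all nonzero $G_k$ have the same argument. Hence all the monomials have the same argument, and there is no cancellation.

It remains to find one large term. For $0\le d\le j$, let $n_d$ be an even integer nearest to $dP$, so that $n_0=0$ and $n_j=Q$. Put $k_d=n_d-n_{d-1}$. Then $|k_d-P|\le2$.

By Lemma 2(ii), at least $cN$ pairs of terms in (15) contribute to the frequency $k_d$ with product of modulus at least $c$. Hence $|G_{k_d}|\ge c\,\omega_0N/|J_0|\ge cN^2$. Also $4\sin^2(n_d\omega_0/2)\le\omega_0^2$. At frequency $n_{d+1}$ in (22), keep only the term $G_{k_{d+1}}k_{d+1}h_{n_d}$. This gives
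$$\omega_0|F_Q^0|\ge|G_{k_1}|\prod_{d=2}^j\frac{k_d|G_{k_d}|}{\omega_0^2}\ge cN^{5j-3}.$$
Together with (21), this proves the lemma. ∎

**Corollary 5.** *As a function of $Z=(w/\sqrt{q_\circ})^Q$, $F$ has at most two zeros in $2/3\le|Z|\le3/2$, counted with multiplicity.*

**Proof.** Write $F=\sum_kf_kZ^k$. Lemma 4 gives $|f_1|\ge q_\circ^{Q/2}$. Cauchy's estimates on $|w|=q_\circ^{1/5}$ and $|w|=q_\circ^{4/5}$ give $|f_k|\le q_\circ^{3|k|Q/10}$. Since $6/10>1/2$,
$$F=f_{-1}Z^{-1}+f_0+f_1Z+o(|f_1|)\qquad\text{on }1/2\le|Z|\le2 .$$
Divide by $\max(|f_{-1}|,|f_0|,|f_1|)$. Every subsequential limit is $Z^{-1}$ times a nonzero polynomial of degree at most two. Hurwitz's theorem concludes the proof. ∎

## 6. Proof of Proposition 1

*Real coordinates.* Call $p=(t,y)$ *real* if $y$ is real and $w=e^{i\omega_0t}$ satisfies $|w|^2=q(y)$. Real points with small $y$ are admissible, and modulo $t\mapsto t+P$ they are parametrised by $w$. At such points,
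$$U=\sum_{k>0}U_k(w^k-\bar w^k),$$
so $u$ and $R$ are real.

By Lemma 2(i), the map $w\mapsto(u,(u-u\circ\rho^{-1})/\varepsilon)$ converges in $C^1$ to (5) on a fixed neighbourhood of $\{|w|^2=q_*\}$. If $q_*=0$, this includes its smooth extension to $w=0$. For large $N$ it is therefore a diffeomorphism whose image contains a fixed neighbourhood of $\mathcal C_{q_*}$. The kick preserves real points, since (13) lifts a real segment through $\Psi\circ\rho$.

*Every critical point gives a zero of $F$.* Let $x$ have type $m$. No pair $(x_{n-1},x_n)$ vanishes. By the preceding paragraph and (14), there are real points $p_n=(t_n,y_n)$ with
$$(x_{n-1},x_n)=\Psi(p_n),\qquad p_{n+1}=\rho S(p_n),\qquad y_n=o(1).$$
They are unique up to adding a common multiple of $P$ to all $t_n$.

Let $\hat\sigma=\max_n\sqrt{q(y_n)}$, so that $\hat\sigma\le\lambda$. By (16), $|a(p_n)|+|b(p_n)|\le\hat\sigma^{K/9}$. Periodicity gives $t_N-t_0\in P\mathbb Z$, while $t_N-t_0=N+o(N)$. Hence $t_N-t_0=N$, that is, $\sum_n(y_n+a(p_n))=0$. Since $y_{n+1}-y_n=b(p_n)$, it follows that
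$$|y_n|+|q(y_n)-q_\circ|\le CN\hat\sigma^{K/9}.\tag{23}$$
In particular $q_\circ\sim\hat\sigma^2>0$, so §5 applies.

Let $\alpha$ be the mean of $t_n-n$, and put $\xi_n=t_n-n-\alpha$. Then $\xi_n=O(N^2\hat\sigma^{K/9})$. The number $w(x)=e^{i\omega_0\alpha}$ satisfies
$$|w(x)|^2=q_\circ\big(1+O(e^{-cN})\big).$$
So $(\xi,y,0)$ solves (20) inside the ball of uniqueness. Thus $w(x)$ is a zero of $F$ with $|Z|=1+o(1)$, and it determines $x$.

*Counting.* The shift multiplies $w(x)$ by $e^{i\omega_0}$, and the sign change multiplies it by $-1$. Hence each $\Gamma_0$-orbit has exactly $Q=2N/\gcd(N,2m)$ points, and different orbits have different $Z$. By Corollary 5 there are at most two orbits. If there are two, both zeros are simple.

*A simple zero is nondegenerate.* A nonzero vector in the kernel of the Hessian is a periodic solution of the linearisation of (4). Through the local biholomorphism $\Psi$, it gives a nonzero periodic solution $(\dot t_n,\dot y_n)$ of the linearisation of $p_{n+1}=\rho S(p_n)$.

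Let $\dot\alpha$ be the mean of $\dot t_n$. Then $(\dot t-\dot\alpha,\dot y,0)$ solves the linearisation of (20) with parameter variation $\dot\alpha$. Since $\|D\Phi\|<1$, it equals $\dot\alpha\,\partial_\alpha(\xi,y,F)$. Therefore $\dot\alpha\ne0$ and $\partial_\alpha F=0$, so the zero is multiple.

*The range of $m$.* At $y=0$,
$$\mu(q,0)/\Lambda_1-\mu_0(q)=O(|q|/N^2).$$
For $q_*>0$ this follows directly from Lemma 2(i). For $q_*=0$ it follows from Lemma 2(i) and the Schwarz lemma, because (8) with $k=1$ gives $\mu=\Lambda_1$ at $q=0$. Consequently,
$$\frac{\gamma_m}\gamma=\frac{\mu(q_\circ,0)}{\Lambda_1}=\mu_0(q_\circ)+O(q_\circ/N^2).$$
Since $q_\circ>0$ and $\mu_0'\ge24$, we get $\gamma<\gamma_m$, so $m\le M$. We also get $q_\circ=q_m(1+O(N^{-2}))$.

*The profile.* We have $|\sin k\theta|\le k|\sin\theta|$ and $|X_q(\theta)|\ge c\sqrt q\,|\sin\theta|$ for $q\ge0$ near $q_*$. Lemma 2(i) therefore gives
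$$x_n=u(p_n)=X_{q(y_n)}(\theta_n)\big(1+O(N^{-2})\big),$$
where $\theta_n=\omega_0\operatorname{Re}t_n=\theta+n\omega_0+O(e^{-cN})$. Together with (23), this proves (2).

It also shows that $x_n$ has the sign of $\sin\theta_n$. The angles $\theta_n$ increase in steps smaller than $\pi$, by $2\pi m$ in total. Each of the $2m$ multiples of $\pi$ is either hit or crossed, which proves (7). This completes the proof of Proposition 1 and of the theorem. ∎
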